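\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\tPa}{2\text{-}\mathcal{P}}
\newcommand{\tGau}{2\text{-}\mathrm{Gau}}
\newcommand{\tGG}{2\text{-}\mathbb{G}}
\DeclareMathOperator{\Gau}{Gau}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Hol}{Hol}
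\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Strict integration of representations up to homotopy via simplicial Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To any Lie algebroid, integrable or not, we attach a strict simplicial Lie groupoid that models its path $\infty$-groupoid. We prove that every representation up to homotopy, of any length, integrates to a smooth strict representation of this groupoid, and that the transformation groupoid integrates the transformation Lie $n$-algebroid. For two terms, it follows that the holonomy $2$-functor of Brahic and Ortiz factors through a strict Lie $2$-groupoid equivalent to the Weinstein $2$-groupoid, and that their integration theorem for $\mathcal{VB}$-algebroids holds before truncation. Our manifolds are infinite dimensional. An example over a closed $4$-manifold shows that a finite dimensional strict Lie $2$-groupoid does not suffice in general.
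\end{abstract}

\tableofcontents

\section{Introduction}

Let $A\to M$ be a Lie algebroid. A representation of $A$ on a vector bundle $E$ is a flat $A$-connection. Its parallel transport is a morphism from the Weinstein groupoid $\G(A)$ to the groupoid of linear isomorphisms between fibres of $E$. When $A$ is integrable, $\G(A)$ is a manifold, it acts smoothly and strictly on $E$, and the transformation groupoid $\G(A)\ltimes E$ integrates the transformation algebroid $A\ltimes E$.

In a representation up to homotopy \cite{AC}, the bundle is replaced by a complex $\E$, and flatness holds only up to coherent homotopies. Such an object need not come from $\G(A)$, even if $A$ is integrable and $\E$ has two terms \cite{AS,BCO}. For two terms, Brahic and Ortiz recovered strictness by changing the domain. They proved that holonomy is a strict $2$-functor
\[
\hol:\tPa(A)\longrightarrow\tGau(\E)
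\]
on a $2$-groupoid of thin homotopy classes of $A$-paths \cite[Theorem 1]{BO}. They also proved that the $1$-truncation of $\tPa(A)\ltimes\E$ is the Weinstein groupoid of the $\mathcal{VB}$-algebroid $A\ltimes\E$ \cite[Theorem 2]{BO}. These results have three limitations:
\begin{enumerate}
\item the complex has only two terms;
\item $\tPa(A)$ is given no smooth structure, so the integration is not by a Lie $2$-groupoid;
\item only the $1$-truncation of the transformation object is identified.
\end{enumerate}

The other known approaches give up either strictness or manifolds. Building on Chen, Igusa and Block--Smith \cite{Ch,Ig,BS}, Arias Abad and Sch\"atz \cite{AS} integrate representations of any length to representations \emph{up to homotopy} of the simplicial set $\Pi_\infty(A)$. Holtrop and Pedregal \cite{HP} extend this to higher algebroids and to curved connections, with transport functors defined on diffeological higher groupoids. The strict $2$-functors of Schreiber and Waldorf \cite{SW}, for $A=TM$, also have a diffeological domain. On the other side, every Lie algebroid integrates to a stacky groupoid or to a Kan simplicial manifold \cite{TZ,Zh}, but multiplication is then only weakly associative. Likewise, $2$-term representations of Lie groupoids correspond to pseudo-functors \cite{HS}. The strictification of Dwyer and Kan \cite{DwK} uses free groupoids and does not supply manifolds. Presentations of a non-smooth Weinstein groupoid as a quotient of a Lie groupoid have been constructed in special cases \cite{AA,An}.

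Our aim is to remove all three limitations at once, with no hypothesis on $A$ or on the ranks of the differentials of $\E$. Beyond two terms one has to say what ``strict'' means, since globular strict $3$-groupoids cannot even model the $3$-type of $S^2$ \cite{Si}. We use \textbf{simplicial groupoids}: simplicial objects $\GG_k\tto M$ in the category of groupoids with object set $M$. Composition is associative and inverses exist on the nose. Their $2$-truncations are strict $2$-groupoids.

The paper is organized as follows. Section 2 recalls the spaces $P(A)(x,y)$ of families of $A$-paths from $x$ to $y$, the holonomy $\Hol$ along such families, and the simplicial gauge groupoid $\Gau(\E)$. Section 3 introduces our tool, a contractible Lie group of flows. In Section 4 we prove the main result.

\begin{maintheorem}\label{thm:1}
For every Lie algebroid $A\to M$ there are a simplicial Lie groupoid $\GG$ over $M$ and a smooth simplicial map $J:P(A)\to\GG$ with the following properties.
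\begin{enumerate}
\item[i)] $J$ takes concatenation to multiplication and reversal to inversion, and every map $J:P(A)(x,y)\to\GG(x,y)$ is a homotopy equivalence.
\item[ii)] Every representation up to homotopy $\E$ of $A$, of any length, integrates to a smooth strict functor $\Phi:\GG\to\Gau(\E)$ with $\Phi\circ J=\Hol$.
\end{enumerate}
\end{maintheorem}

The charts on $\GG$ are constructed in Appendix A. They are modelled on locally convex spaces. If $M$ is compact and ii) is required only for a given countable set of representations, they are modelled on Fr\'echet spaces.

Section 5 treats transformation objects. If $\E$ lies in degrees $\leq0$, then $A\ltimes\E$ is a Lie $n$-algebroid over $E^0$.

\begin{maintheorem}\label{thm:2}
If $\E$ lies in degrees $\leq0$, then $\GG\ltimes\E$ is a simplicial Lie groupoid over $E^0$. There is a smooth map $J':P(A\ltimes\E)\to\GG\ltimes\E$ that takes concatenation to multiplication and is a weak equivalence on each space of arrows.
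\end{maintheorem}

Truncating, we obtain the following, which contains both theorems of \cite{BO}.

\begin{maintheorem}\label{thm:3}
The $2$-truncation $\tGG$ is a strict Lie $2$-groupoid, and $J$ induces a strict $2$-functor $\tPa(A)\to\tGG$ which is an equivalence. For every $2$-term representation up to homotopy $\E$, the holonomy factors as
\[
\tPa(A)\xrightarrow{\ J\ }\tGG\xrightarrow{\ \Phi\ }\tGau(\E)
\]
with $\Phi$ smooth and strict. Moreover, there are strict $2$-functors
\[
\tPa(A\ltimes\E)\longrightarrow\tGG\ltimes\E\longleftarrow\tPa(A)\ltimes\E,
\]
both are equivalences, and the middle term is a strict Lie $2$-groupoid.
\end{maintheorem}

In particular, every Lie algebroid integrates to a strict Lie $2$-groupoid. Proposition \ref{prop:sharp} shows that Theorem \ref{thm:3} fails for finite dimensional manifolds, already when $A$ is the tangent bundle of a closed manifold. We do not know whether Banach manifolds always suffice.

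Finally, several ingredients are borrowed. The group law of Section 3 is the one that Duistermaat and Kolk put on paths in a Lie algebra \cite[\S1.14]{DK}. Path groups were used to build strict Lie $2$-groups in \cite{BCSS}. Describing $A$-paths by flows of time-dependent sections is a technique of Crainic and Fernandes \cite{CF}. The holonomy $\Hol$ is that of \cite{Ch,Ig,BS}, and a different transformation object for long complexes is constructed in \cite{HT}. What we add is to apply the Duistermaat--Kolk law to operators of degree $-1$ on the representation, in families, and then to pass to the stabilizers of constant families.

\section{Generalities}

Throughout, $I=[0,1]$, and $N$ denotes a compact connected manifold with corners, used as a parameter space. Commutators are graded.

\subsection{Representations up to homotopy and their holonomy}

A \textbf{representation up to homotopy} of $A$ is a graded vector bundle $\E=\bigoplus E^i$ of finite total rank, with an operator $D$ that makes $\Omega(A;\E)$ a differential graded module over $\Omega(A)$. The component of $D$ of form degree zero is a differential $\partial$ on $\E$.

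A Lie algebroid morphism $\sigma:TN\to A$ induces a differential $\sigma^*D$ on $\Omega(N;\sigma^*\E)$. For $x\in M$, we also write $x$ for the zero morphism $TN\to A$ over the constant map $x$, and we call such morphisms \textbf{constant}. Then $x^*D$ is the operator $\delta=d+\partial$ on $\Omega(N;\E_x)$.

An \textbf{$N$-family of $A$-paths} is a morphism $\sigma:T(I\times N)\to A$. It has slices $\sigma_t:TN\to A$ and a velocity $a=\sigma(\partial_t)$. Let $P(A)(x,y)(N)$ be the set of families with $\sigma_0=x$ and $\sigma_1=y$. For $N$ a point these are the $A$-paths from $x$ to $y$, and for $N=I$ they are the $A$-homotopies. Families are reversed and concatenated in the variable $t$, after the usual reparametrization.

The operator $L=[\sigma^*D,\iota_{\partial_t}]$ commutes with $\iota_{\partial_t}$, so it preserves the forms that do not involve $dt$. We regard these as curves $w_t\in\Omega(N;\sigma_t^*\E)$. On them
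\begin{equation}\label{eq:split}
\sigma^*D=\sigma_t^*D+dt\wedge L,
\end{equation}
and $Lw=0$ is a linear ordinary differential equation in $t$. Its solution operators
\[
\Hol_{t',t}:\Omega(N;\sigma_t^*\E)\longrightarrow\Omega(N;\sigma_{t'}^*\E)
\]
are $\Omega(N)$-linear isomorphisms of degree zero. The \textbf{holonomy} of $\sigma$ is $\Hol(\sigma)=\Hol_{1,0}$.

If $\E$ lies in degrees $\leq0$, we need only the following description of the transformation Lie $n$-algebroid. A morphism $TN\to A\ltimes\E$ is a pair $(\sigma,v)$, where $\sigma:TN\to A$ is a morphism and $v\in\Omega(N;\sigma^*\E)$ is closed of total degree zero. The constant morphisms are the pairs $(x,e)$ with $e\in E^0_x$. This defines $P(A\ltimes\E)(e,e')(N)$.

\begin{example}\label{ex:two}
Let $\E=(\partial:C\to E)$ lie in degrees $-1,0$. Then $D=\partial+d_\nabla-\omega$, where $\omega\in\Omega^2(A;\Hom(E,C))$ and the connections on $E$ and $C$ have curvatures $\partial\omega$ and $\omega\partial$.

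Let $\sigma=a\,dt+b\,ds$ be an $A$-homotopy. For $w=e+ds\,c$, the equation $Lw=0$ reads $\nabla_te=0$, $\nabla_tc=\omega(a,b)e$. So the function part of $\Hol(\sigma)$ is ordinary parallel transport $(\hol^C,\hol^E)$, and its $ds$-component has integral
\begin{equation}\label{eq:hol}
\hol(\sigma)=\int_0^1\!\!\int_0^1\hol^C_{1,t}\circ\,\omega(a,b)\circ\hol^E_{t,0}\,dt\,ds .
\end{equation}
This is the holonomy of \cite{BO}.

A form of total degree zero is a pair consisting of a section $e$ of $E$ and a $C$-valued $1$-form $c$. It is closed when $\nabla e=\partial\circ c$ and $d_\nabla c=\omega e$. These are the equations of a morphism into the $\mathcal{VB}$-algebroid $A\ltimes\E=A\oplus E\oplus C$ of \cite{GM}.
\end{example}

\subsection{Smoothness}

Each of our spaces has a notion of smooth family, parametrized by open subsets of Euclidean spaces. A family of compactly supported sections is smooth if it is jointly smooth and its supports stay, locally in the parameter, in a fixed compact set. Products, subsets and quotients carry the induced notions. A map is \textbf{smooth} if it preserves smooth families. A subset is \textbf{open} if its preimage under every smooth family is open.

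A \textbf{manifold} is such a space that is locally diffeomorphic to open subsets of convenient vector spaces. These are the manifolds of Kriegl and Michor \cite{KM}, except that we impose no separation axiom, as is usual for arrows of Lie groupoids. A \textbf{submersion} is a map which is locally a projection. We use two facts about the topology of a convenient vector space $Z$ \cite[4.16, 4.17]{KM}: the space $Z\times\R^m$ carries the product topology, and $0$ has a basis of star-shaped open neighbourhoods.

\subsection{Simplicial groupoids and strict \texorpdfstring{$2$}{2}-groupoids}\label{sec:simp}

\begin{definition}
A \textbf{simplicial Lie groupoid} over $M$ is a simplicial groupoid $\GG_k\tto M$ in which each $\GG_k$ is a manifold, all structure maps are smooth, and sources and targets are submersions. A \textbf{strict Lie $2$-groupoid} is a strict $2$-groupoid with the same three properties.
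\end{definition}

Our simplicial sets arise by evaluating a contravariant functor $N\mapsto X(N)$ on the simplices $\Delta^k$. A \textbf{natural homotopy} between two natural maps $X\to X'$ is a natural map $X(N)\to X'(I\times N)$ that restricts to them at $0$ and $1$. Pulling back along the affine maps $\Delta^k\to I\times\Delta^k$ turns it into a simplicial homotopy.

For all our functors, the arrows of the fundamental groupoid of $X$ are the \textbf{edges}, that is, the elements of $X(I)$, modulo elements of $X(I^2)$ that are constant on two opposite sides. Indeed, a square consists of two triangles, a triangle is a collapsed square, and edges can be glued after reparametrization. The \textbf{$2$-truncation} of a simplicial groupoid $\GG$ is the strict $2$-groupoid $\tGG$ obtained by replacing each $\GG(x,y)$ by its fundamental groupoid. We call a strict $2$-functor an \textbf{equivalence} if it is the identity on objects and an equivalence on each groupoid of arrows.

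We recall three strict $2$-groupoids from \cite[Section 4]{BO}.
\begin{itemize}
\item In $\tPa(A)$, the groupoid of arrows from $x$ to $y$ is the fundamental groupoid of $P(A)(x,y)$, with thin homotopies declared to be identities. A homotopy $\sigma$ is \textbf{thin} if $\wedge^2\sigma=0$. Horizontal composition is concatenation.
\item For $\E=(C\to E)$, the $1$-morphisms of $\tGau(\E)$ are the chain isomorphisms $\E_x\to\E_y$. A $2$-morphism $f_0\Rightarrow f_1$ is a map $\chi:E_x\to C_y$ with $f_1-f_0=[\partial,\chi]$. Vertical composition is addition. The horizontal composite with $\chi':f'_0\Rightarrow f'_1$ is $\chi'f_0+f_1'\chi$.
\item Given a strict $2$-functor $\Phi:\mathbb H\to\tGau(\E)$, the $2$-groupoid $\mathbb H\ltimes\E$ has objects $e\in E$ and $1$-morphisms $(c,g):e\to\Phi_ge+\partial c$. Its $2$-morphisms are $(c,\sigma):(c,g_0)\Rightarrow(c-\Phi_\sigma e,g_1)$, for $\sigma:g_0\Rightarrow g_1$. The product is $(c',g')(c,g)=(c'+\Phi_{g'}c,g'g)$, and $2$-morphisms compose as in $\mathbb H$.
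\end{itemize}

\begin{definition}
For any complex $\E$, let $\Gau(\E)(x,y)(N)$ be the set of $\Omega(N)$-linear isomorphisms $\Omega(N;\E_x)\to\Omega(N;\E_y)$ of degree zero that commute with $\delta$. Under composition, these form the \textbf{simplicial gauge groupoid} $\Gau(\E)$.
\end{definition}

Such an isomorphism is a $\Hom(\E_x,\E_y)$-valued form on $N$. A family of them is smooth if it is smooth as a family of forms, so no condition on the rank of $\partial$ is involved.

\begin{lemma}\label{lem:int}
If $\E=(C\to E)$, integration over edges defines a smooth strict $2$-functor from the $2$-truncation of $\Gau(\E)$ to $\tGau(\E)$.
\end{lemma}

\begin{proof}
An element of $\Gau(\E)(x,y)(N)$ has the form $f+\beta$. Here $f$ is a function with values in chain isomorphisms and $\beta\in\Omega^1(N;\Hom(E_x,C_y))$. Commutation with $\delta$ means that $d\beta=0$ and $df(X)=[\partial,\beta(X)]$ for all $X\in TN$.

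For an edge, put $\chi(s)=\int_0^s\beta$. Then $f(s)=f(0)+[\partial,\chi(s)]$. The map $\chi(1)$ depends only on the homotopy class of the edge and is additive under concatenation. The $1$-form part of a product of two edges is
\[
\beta'f+f'\beta=d\bigl(\chi'f(0)+f'(0)\chi+\chi'\partial\chi\bigr).
\]
Its integral is $\chi'(1)f(0)+f'(1)\chi(1)$, which is the horizontal composite.
\end{proof}

\section{The group of flows of a representation up to homotopy}

\subsection{The group law}

Fix a representation up to homotopy $(\E,D)$. Let $A_N=A\times TN$, a Lie algebroid over $M\times N$. We pull $\E$ back to $A_N$ and still write $D$ for its differential.

\begin{definition}
Let $\DD(N)$ be the space of compactly supported pairs $\xi=(\alpha,\psi)$, where $\alpha$ is a section of $A$ over $M\times N$ and $\psi\in\Omega(A_N;\End\E)$ has total degree $-1$. Let $\F(N)$ be the vector space of smooth paths $I\to\DD(N)$, $u\mapsto\xi_u$.
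\end{definition}

We let $\xi$ act on $\Omega(A_N)$ by $\iota_\alpha$ and on $\Omega(A_N;\E)$ by $\iota_\alpha+\psi$, and we identify $\xi$ with this pair of operators. The operator $[D,\xi]$ has degree zero and satisfies
\begin{equation}\label{eq:leibniz}
[D,\xi](\eta\wedge w)=\mathcal L_\alpha\eta\wedge w+\eta\wedge[D,\xi]w,
\qquad \mathcal L_\alpha=[d,\iota_\alpha].
\end{equation}
In particular it is a derivation of the vector bundle $\wedge A_N^*\otimes\E$. Its symbol is the anchor $\rho(\alpha)$, a compactly supported vector field tangent to $M$.

Hence, for $\xi\in\F(N)$, the transport equation $\partial_uw=-[D,\xi_u]w$ has a unique solution for every initial value. The solution operators form the \textbf{flow} of $\xi$:
\[
\partial_uU_u=-[D,\xi_u]\,U_u,\qquad U_0=\id .
\]
They are push-forwards by vector bundle automorphisms, obtained by solving ordinary differential equations. So they depend smoothly on parameters, and they are the identity outside the support of $\xi$.

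\begin{lemma}\label{lem:flow}
There are Lie algebroid automorphisms $\varphi_u$ of $A_N$, depending only on $\alpha$ and commuting with the projection to $TN$, such that
\[
U_u(\eta\wedge w)=(\varphi_u)_*\eta\wedge U_uw .
\]
Moreover $U_uD=DU_u$, and conjugation by $U_u$ preserves $\DD(N)$.
\end{lemma}

\begin{proof}
The derivation $\mathcal L_\alpha$ commutes with $d$ and annihilates $\Omega(N)$. Its flow therefore consists of automorphisms of the differential graded algebra $\Omega(A_N)$ that fix $\Omega(N)$. These define $\varphi_u$. The two identities follow from \eqref{eq:leibniz}, from $[D,[D,\xi]]=0$, and from uniqueness for the transport equation.

If $\xi'=(\alpha',\psi')$, then $(\varphi_u)_*\alpha'$ projects to zero in $TN$. The operator $U_u\xi'U_u^{-1}-\iota_{(\varphi_u)_*\alpha'}$ is $\Omega(A_N)$-linear, of degree $-1$, and compactly supported. So $U_u\xi'U_u^{-1}\in\DD(N)$.
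\end{proof}

\begin{proposition}\label{prop:group}
The vector space $\F(N)$ is a Lie group with unit $0$ and operations
\begin{equation}\label{eq:product}
(\xi\xi')_u=\xi_u+U_u\,\xi'_u\,U_u^{-1},\qquad(\xi^{-1})_u=-U_u^{-1}\xi_uU_u .
\end{equation}
The flow of $\xi\xi'$ is $U_uU'_u$. Pull-back along a smooth map $N'\to N$ is a homomorphism.
\end{proposition}

\begin{proof}
Since $U$ commutes with $D$,
\[
\partial_u(UU')=-[D,\xi+U\xi'U^{-1}]\,UU'.
\]
So the flow of $\xi\xi'$ is $UU'$, and similarly the flow of $\xi^{-1}$ is $U^{-1}$. Both bracketings of a triple product are then equal to
\[
\xi+U\xi'U^{-1}+UU'\xi''(UU')^{-1},
\]
and $\xi^{-1}$ is a two-sided inverse.

If $\xi$ and $\xi'$ are supported in a compact set, so are $\xi\xi'$ and $\xi^{-1}$. Together with the smooth dependence of flows on parameters, this shows that the operations preserve smooth families. Finally, pull-back of forms commutes with $D$ and intertwines $\xi$ with its pull-back. It therefore intertwines the flows and respects \eqref{eq:product}.
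\end{proof}

We can treat any set $\mathcal R$ of representations at once. For this, let an element of $\DD(N)$ consist of one section $\alpha$ and one form $\psi_\E$ for each $\E\in\mathcal R$, and read all formulas componentwise. This is consistent, because the $\alpha$-component of \eqref{eq:product} does not involve $\psi$. Now $\F(N)$ is a product of spaces of compactly supported sections, hence a convenient vector space. It is Fr\'echet if $M$ is compact and $\mathcal R$ is countable.

From now on we fix $\mathcal R$, and $\E$ denotes one of its members. For Theorem \ref{thm:1} we take a set that contains every representation up to homotopy of $A$, up to bundle isomorphisms intertwining the differentials.

\subsection{The action on morphisms}

A morphism $\sigma:TN\to A$ has a graph $\bar\sigma=(\sigma,\id):TN\to A_N$. Let $g\in\F(N)$ have flow $(\varphi_u,U_u)$. By Lemma \ref{lem:flow}, $\varphi_1\circ\bar\sigma$ is again a graph. We define $g\cdot\sigma$ by
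\[
\overline{g\cdot\sigma}=\varphi_1\circ\bar\sigma .
\]

The chain map $\bar\sigma^*:\Omega(A_N;\E)\to\Omega(N;\sigma^*\E)$ is onto. Its kernel is $\mathcal I_\sigma\cdot\Omega(A_N;\E)$, where $\mathcal I_\sigma$ is the kernel of $\bar\sigma^*$ on $\Omega(A_N)$. Since $(\varphi_1)_*\mathcal I_\sigma=\mathcal I_{g\cdot\sigma}$, the operator $U_1$ descends to an $\Omega(N)$-linear chain isomorphism
\[
\Phi(g,\sigma):\Omega(N;\sigma^*\E)\longrightarrow\Omega(N;(g\cdot\sigma)^*\E).
\]
Both constructions are smooth and natural in $N$. By Proposition \ref{prop:group}, the first is a group action, and
\begin{equation}\label{eq:cocycle}
\Phi(g'g,\sigma)=\Phi(g',g\cdot\sigma)\circ\Phi(g,\sigma).
\end{equation}

\subsection{Relating flows and holonomy}

\begin{lemma}\label{lem:transport}
Let $\sigma$ be an $N$-family of $A$-paths, with base map $\gamma$ and velocity $a$. Let $(\alpha,0)\in\F(N)$ satisfy $\alpha_t(\gamma(t,z),z)=a(t,z)$, and let $(\varphi_t,U_t)$ be its flow. Then
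\[
\bar\sigma_t=\varphi_t\circ\bar\sigma_0,\qquad
\bar\sigma_t^*\circ U_t=\Hol_{t,0}\circ\,\bar\sigma_0^* .
\]
\end{lemma}

\begin{proof}
Let $\bar\sigma:T(I\times N)\to A_N$ have components $\sigma$ and the projection to $TN$. It sends $\partial_t$ to the value of $\alpha_t$. So for $w\in\Omega(A_N;\E)$,
\[
\bar\sigma^*w=\bar\sigma_t^*w+dt\wedge\bar\sigma_t^*\iota_{\alpha_t}w .
\]
Apply $L=[\sigma^*D,\iota_{\partial_t}]$ and restrict to a slice. The left side gives $\bar\sigma_t^*(D\iota_{\alpha_t}w+\iota_{\alpha_t}Dw)$. The right side gives $L(\bar\sigma_t^*w)$, because $L$ commutes with $dt\wedge$. If $w$ also depends on $t$, we obtain
\[
L(\bar\sigma_t^*w_t)=\bar\sigma_t^*\bigl(\partial_tw_t+[D,\iota_{\alpha_t}]w_t\bigr).
\]
This vanishes for $w_t=U_tw_0$, which proves the second identity. With trivial coefficients $L=\partial_t$, and the same computation gives $\bar\sigma_t^*(\varphi_t)_*=\bar\sigma_0^*$. This is the first identity.
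\end{proof}

Sections $\alpha$ as in the lemma can be chosen uniformly. By local frames and a partition of unity, there are compactly supported sections $e_i$ of $A$, and forms $\eta^i\in\Omega^1(A)$ with locally finite supports, such that
\begin{equation}\label{eq:eps}
\varepsilon(a)=\sum_i\eta^i(a)\,e_i\quad\text{satisfies}\quad\varepsilon(a)(x)=a\quad\text{for all }a\in A_x .
\end{equation}
We fix $\varepsilon$ once and for all. Lemma \ref{lem:transport} then applies with $\alpha_t(\,\cdot\,,z)=\varepsilon(a(t,z))$. It follows that the operators $\Hol_{t',t}$ are chain maps, and that \emph{a family of $A$-paths is determined by its initial slice and its velocity}.

\section{Simplicial Lie groupoids and strict representations}

\subsection{The simplicial Lie groupoid of a Lie algebroid}

\begin{definition}
For $x,y\in M$ we set
\[
\GG(x,y)(N)=\{g\in\F(N):g\cdot x=y\},\qquad\Phi_g=\Phi(g,x).
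\]
Thus $\GG_k$ is the set of pairs $(g,x)\in\F(\Delta^k)\times M$ for which $g\cdot x$ is constant. Multiplication is that of $\F(\Delta^k)$.
\end{definition}

By naturality, $\GG$ is a simplicial groupoid. By \eqref{eq:cocycle}, $\Phi:\GG\to\Gau(\E)$ is a smooth strict functor.

\begin{theorem}\label{thm:smooth}
$\GG$ is a simplicial Lie groupoid and $\tGG$ is a strict Lie $2$-groupoid. They are modelled on Fr\'echet spaces if $M$ is compact and $\mathcal R$ is countable.
\end{theorem}

The proof is in Appendix A. The rest of this section does not depend on it, except for the word ``Lie'' in Theorem \ref{thm:1}.

\subsection{From concatenation to multiplication}

Lemma \ref{lem:transport} lifts a family of paths to an element of $\F(N)$, but this lift does not respect concatenation. We correct it as follows.

Let $\sigma$ be any $N$-family of $A$-paths, with velocity $a$, and put $\alpha_t=\varepsilon(a(t,\cdot))$. For $u\in I$, let $V^u_t$ be the flow of the path $t\mapsto u\,\iota_{\alpha_t}$, and write $V^u_{t',t}=V^u_{t'}(V^u_t)^{-1}$. Define $J(\sigma)\in\F(N)$ by
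\begin{equation}\label{eq:J}
J(\sigma)_u=\int_0^1V^u_{1,t}\;\iota_{\alpha_t}\;V^u_{t,1}\,dt .
\end{equation}
This is smooth in $\sigma$ and natural in $N$. It is invariant under reparametrization in $t$, because $\varepsilon$ is linear on fibres. It vanishes when $a=0$.

\begin{proposition}\label{prop:J}
We have $J(\sigma)\cdot\sigma_0=\sigma_1$ and $\Phi(J(\sigma),\sigma_0)=\Hol(\sigma)$. Moreover, $J$ takes concatenation to multiplication and reversal to inversion.
\end{proposition}

\begin{proof}
Differentiate $\partial_tV^u_t=-u[D,\iota_{\alpha_t}]V^u_t$ with respect to $u$. Variation of constants gives
\[
\partial_uV^u_1=-\int_0^1V^u_{1,t}\,[D,\iota_{\alpha_t}]\,V^u_t\,dt=-[D,J(\sigma)_u]\,V^u_1 .
\]
Since $V^0_1=\id$, the flow of $J(\sigma)$ is $u\mapsto V^u_1$. At $u=1$ this is the time-one flow of $(\alpha,0)$. The first two assertions now follow from Lemma \ref{lem:transport}.

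For a concatenation $\sigma'\cdot\sigma$, splitting the integral \eqref{eq:J} in two gives
\[
J(\sigma'\cdot\sigma)_u=J(\sigma')_u+V'^{\,u}_1\,J(\sigma)_u\,(V'^{\,u}_1)^{-1}.
\]
By \eqref{eq:product} this is $(J(\sigma')J(\sigma))_u$. For the reversed family, \eqref{eq:J} becomes $-(V_1^u)^{-1}J(\sigma)_uV^u_1$, which is the inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Proposition \ref{prop:J}, $J$ maps $P(A)(x,y)$ to $\GG(x,y)$, it is multiplicative, and $\Phi\circ J=\Hol$. In view of Theorem \ref{thm:smooth}, it remains to find a homotopy inverse. We suppress pull-backs along projections from the notation.

For $g\in\GG(x,y)(N)$, scalar multiplication by the coordinate $t\in I$ gives an element $tg\in\F(I\times N)$. It equals $0$ at $t=0$ and $g$ at $t=1$. Hence
\[
q(g)=(tg)\cdot x
\]
belongs to $P(A)(x,y)(N)$.

For $\sigma\in P(A)(x,y)(N)$, pull $\sigma$ back along $(t',t,z)\mapsto(t't,z)$. The result is an $(I\times N)$-family of paths in the variable $t'$, with initial slice $x$ and final slice $\sigma$. Let $\tilde\sigma\in\F(I\times N)$ be its image under $J$. By naturality and Proposition \ref{prop:J},
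\[
\tilde\sigma|_{t=0}=0,\qquad\tilde\sigma|_{t=1}=J(\sigma),\qquad\tilde\sigma\cdot x=\sigma .
\]

Let $r\in I$ be a further parameter. The element $(1-r)\tilde\sigma+r\,tJ(\sigma)$ of $\F(I\times I\times N)$ equals $0$ at $t=0$ and $J(\sigma)$ at $t=1$. Therefore
\[
\bigl((1-r)\tilde\sigma+r\,tJ(\sigma)\bigr)\cdot x\ \in\ P(A)(x,y)(I\times N).
\]
It restricts to $\sigma$ at $r=0$ and to $qJ(\sigma)$ at $r=1$. This is a natural homotopy $\id\simeq qJ$.

Conversely, given $g$, put $\sigma=q(g)$ and form the product
\[
h=J(\sigma)\;\tilde\sigma^{-1}\,(tg)\ \in\ \F(I\times N).
\]
Read from right to left, its factors act by $x\mapsto\sigma\mapsto x\mapsto y$. So $h\in\GG(x,y)(I\times N)$. It equals $J(\sigma)$ at $t=0$ and $g$ at $t=1$. This is a natural homotopy $Jq\simeq\id$.
\end{proof}

\subsection{Thin homotopies}

Write $\F_0=\F(\Delta^0)$. For $a\in A$, let $\lambda(a)\in\F_0$ be the constant path $u\mapsto(\varepsilon(a),0)$.

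\begin{lemma}\label{lem:edges}
Two edges of $\GG(x,y)$ with the same endpoints are homotopic if and only if their $\alpha$-components are homotopic in the groupoid obtained from $\mathcal R=\emptyset$.
\end{lemma}

\begin{proof}
The condition $g\cdot x=y$ involves only $\alpha$. A homotopy between the $\alpha$-components can therefore be completed by interpolating linearly between the $\psi$-components.
\end{proof}

\begin{proposition}\label{prop:thin}
If $\sigma:a_0\Rightarrow a_1$ is a thin homotopy, then $J(a_0)=J(a_1)$, and $J(\sigma)$ represents an identity $2$-morphism of $\tGG$.
\end{proposition}

\begin{proof}
Write $\sigma=a\,dt+b\,ds$. Let $g(t,s)\in\F_0$ be the image under $J$ of the path $a(\cdot,s)|_{[0,t]}$. Identify the Lie algebra of $\F_0$ with its underlying vector space, and let $\mu=dg\,g^{-1}$. Splitting the integral \eqref{eq:J} as before shows that $\mu(\partial_t)=\lambda(a)$. As in any Lie group, $\mu$ satisfies the Maurer--Cartan equation $d\mu=\frac12[\mu,\mu]$ \cite[38.1]{KM}.

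Since $\sigma$ is thin, it pulls back the $2$-forms $d\eta^i$ and $\eta^i\wedge\eta^j$ to zero. By \eqref{eq:eps}, the form $\lambda(a)dt+\lambda(b)ds$ then satisfies the Maurer--Cartan equation as well, both sides being zero.

Subtracting, we see that $\nu=\mu(\partial_s)-\lambda(b)$ satisfies $\partial_t\nu=[\mu(\partial_t),\nu]$. Hence $\Ad_{g}^{-1}\nu$ is independent of $t$. It vanishes at $t=0$, so $\nu=0$. Since $b=0$ at $t=1$, the element $g(1,s)$ is independent of $s$. Thus the edge $J(\sigma)$ has equal endpoints and a constant $\alpha$-component, and Lemma \ref{lem:edges} applies.
\end{proof}

\section{Application to the integration of transformation algebroids}

\subsection{Complexes of any length}

Assume that $\E$ lies in degrees $\leq0$. Every $e\in E^0_x$ is then a closed element of $\Omega(N;\E_x)$.

\begin{definition}
For $e\in E^0_x$ and $e'\in E^0_y$, let $(\GG\ltimes\E)(e,e')(N)$ be the set of pairs $(c,g)$ with $g\in\GG(x,y)(N)$, with $c\in\Omega(N;\E_y)$ of total degree $-1$, and with
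\[
e'=\Phi_ge+\delta c .
\]
The product is $(c',g')(c,g)=(c'+\Phi_{g'}c,\,g'g)$.
\end{definition}

Since $\Phi$ is strict, this is a simplicial groupoid over $E^0$, with $(c,g)^{-1}=(-\Phi_g^{-1}c,g^{-1})$.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Choose a vertex of $\Delta^k$. Let $\mathrm{ev}$ be evaluation at this vertex, and let $K$ be the homotopy operator of the radial contraction onto it. On $\Omega(\Delta^k;\E_y)$ we have
\[
\delta K+K\delta=\id-\mathrm{ev},\qquad K^2=0,\qquad K\,\mathrm{ev}=\mathrm{ev}\,K=0 .
\]
Since $\Phi_ge$ is closed, the substitution $c=c'-K\Phi_ge$ gives
\begin{equation}\label{eq:K}
\Phi_ge+\delta c=\mathrm{ev}(\Phi_ge)+\delta c' .
\end{equation}

\emph{Smoothness.} By \eqref{eq:K}, the pair $(c,g)$ is an arrow starting at $e$ exactly when $\delta c'$ is constant. Such forms $c'$ correspond bijectively to pairs
\[
(c_0,m)\in E_y^{-1}\oplus\bigl(K\Omega(\Delta^k)\otimes\E_y\bigr)^{-2},
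\]
through $c'=c_0+\delta m$ and $(c_0,m)=(\mathrm{ev}\,c',Kc')$. The space $K\Omega(\Delta^k)$ is Fr\'echet, being the image of the projection $Kd$. So $(e,c_0,m)$ are fibre coordinates that make $(\GG\ltimes\E)_k$ a vector bundle over $\GG_k$. In these coordinates the source is a submersion, and by inversion so is the target. All structure maps preserve smooth families.

\emph{The projection $(\GG\ltimes\E)(e,e')\to\GG(x,y)$ is a Kan fibration.} Take a horn upstairs and a filler $g$ of its image. Choose the vertex above in the horn, and let $c_0$ be the value of $c$ there. By \eqref{eq:K}, $\hat g=(c_0-K\Phi_ge,g)$ is a lift of $g$ from $e$ to $e'$. Multiplying the horn by the faces of $\hat g^{-1}$ gives a horn in the kernel of the projection. This kernel is a simplicial group, so the new horn has a filler \cite[I.3]{GJ}. Multiplying that filler by $\hat g$ solves the lifting problem.

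\emph{The map $J'$.} Let $(\sigma,v)$ be an $N$-family of paths in $A\ltimes\E$ starting at $e$. Write $v=v_t+dt\wedge w_t$ and $D_t=\sigma_t^*D$. By \eqref{eq:split}, $v$ is closed if and only if $D_tv_t=0$ and $Lv_t=D_tw_t$. Since holonomy is a chain map, the second equation has the unique solution
\[
v_t=\Hol_{t,0}e+D_t\int_0^t\Hol_{t,t'}w_{t'}\,dt',
\]
and this solution also satisfies the first equation.

Put $\bar w_t=\Hol_{1,t}w_t$. We have identified $P(A\ltimes\E)(e,e')(N)$ with the set of pairs $(\bar w,\sigma)$, where $\sigma\in P(A)(x,y)(N)$ and $\bar w$ is a path in $\Omega(N;\E_y)^{-1}$, such that
\[
e'=\Hol(\sigma)e+\delta c,\qquad c=\int_0^1\bar w_t\,dt .
\]
Define $J'(\sigma,v)=(c,J(\sigma))$. Under concatenation $c$ becomes $c'+\Hol(\sigma')c$, so $J'$ is multiplicative.

Let $Q$ be the pull-back of $(\GG\ltimes\E)(e,e')$ along $J:P(A)(x,y)\to\GG(x,y)$. Then $J'$ is the composite of the map $(\bar w,\sigma)\mapsto(c,\sigma)\in Q$ with the projection from $Q$. The first map is a homotopy equivalence: constant paths $\bar w$ give a section, and $(1-r)\bar w+rc$ is a natural homotopy. The second map is the pull-back of a weak equivalence along a Kan fibration, so it is a weak equivalence \cite[Chapter II]{GJ}.
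\end{proof}

\subsection{\texorpdfstring{$\mathcal{VB}$}{VB}-algebroids}

\begin{proof}[Proof of Theorem \ref{thm:3}]
By Theorem \ref{thm:smooth}, $\tGG$ is a strict Lie $2$-groupoid. By Theorem \ref{thm:1}, $J$ induces an equivalence from the fundamental groupoid of $P(A)(x,y)$ to $\tGG(x,y)$. By Proposition \ref{prop:thin}, this equivalence factors through $\tPa(A)(x,y)$. The quotient functor onto $\tPa(A)(x,y)$ is full and surjective on objects, so the induced functor is again an equivalence. It preserves horizontal composition by Proposition \ref{prop:J} with $N=I$.

Now let $\E=(C\to E)$. Composing $\Phi$ with the functor of Lemma \ref{lem:int} gives a smooth strict $2$-functor $\Phi:\tGG\to\tGau(\E)$. By \eqref{eq:hol}, $\Phi\circ J=\hol$. The $1$-morphisms and $2$-morphisms of $\tGG\ltimes\E$ form finite rank vector bundles over those of $\tGG$, so it is a strict Lie $2$-groupoid.

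We claim that it is the $2$-truncation of $\GG\ltimes\E$. Write $\Phi_g=f+\beta$ as in Lemma \ref{lem:int}. An arrow over $g$ starting at $e$ is given by a function $c:N\to C_y$ with $dc=-\beta e$. Since $\beta$ is closed, edges and squares lift uniquely once $c$ is given at a vertex. Along an edge, $c$ changes by $-\int\beta e$. This proves the claim.

A thin homotopy in $A\ltimes\E$ projects to a thin homotopy in $A$. Its image under $J'$ therefore lies over an identity $2$-morphism, and so is an identity. Using Theorem \ref{thm:2} and arguing as in the first paragraph, we obtain the equivalence $\tPa(A\ltimes\E)\to\tGG\ltimes\E$.

Finally, consider $J\ltimes\id:\tPa(A)\ltimes\E\to\tGG\ltimes\E$. On either side, a $2$-morphism between arrows starting at $e$ with components $c_0,c_1$ is a $2$-morphism of the base whose image in $\tGau(\E)$ sends $e$ to $c_0-c_1$. Since $J$ is an equivalence and $\Phi\circ J=\hol$, the functor $J\ltimes\id$ is bijective on these. It is essentially surjective on $1$-morphisms because $2$-morphisms of $\tGG$ lift.
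\end{proof}

Passing to $1$-truncations, we recover the identification of $\G(A\ltimes\E)$ given in \cite[Theorem 2]{BO}.

\subsection{Finite dimensions do not suffice}

The next argument adapts an obstruction to integrable lifts which is recorded in \cite{AA} and attributed there to I. M\u{a}rcu\c{t}.

\begin{proposition}\label{prop:sharp}
Let $M=(S^1\times S^3)\,\#\,\mathbb{CP}^2$. There is a $2$-term representation up to homotopy of $TM$ on two line bundles with the following property. Suppose that its holonomy factors into strict $2$-functors
\[
\tPa(TM)\xrightarrow{\ J\ }\mathbb H\xrightarrow{\ \Phi\ }\tGau(\E),
\]
where $\mathbb H$ is a finite dimensional strict Lie $2$-groupoid over $M$ and $J$ is smooth. Then the groups of $2$-morphisms $1_x\Rightarrow1_x$ of $\mathbb H$ are not discrete. In particular, $J$ is not an equivalence.
\end{proposition}

Discreteness of these groups means that the differential of the Lie $2$-algebroid of $\mathbb H$ is injective. So $\mathbb H$ cannot integrate $TM$ even infinitesimally.

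\begin{proof}
Let $E=M\times\R$, let $C$ be the flat real line bundle with holonomy $2$ around $S^1$, and let $\partial=0$. Choose a projective line $\Sigma\subset M$ and a point $x\in\Sigma$. On a tubular neighbourhood of $\Sigma$, the bundle $C$ has a nonzero parallel section. Multiplying it by a Thom form gives a closed form $\omega\in\Omega^2(M;C)$ with $\int_\Sigma\omega=\Sigma\cdot\Sigma=1$. Conjugating $\Sigma$ by loops around $S^1$, we see that the holonomies of the spheres based at $x$ form a subgroup of $\R$ containing $\Z[1/2]$.

Let $H$ be the Lie group, under horizontal composition, of $2$-morphisms of $\mathbb H$ with vertical source $1_x$. Let $H^0$ be its identity component, and let $\Lambda\subset H$ be the closed normal subgroup of $2$-morphisms $1_x\Rightarrow1_x$. For a sphere $\sigma$, the homotopies $\sigma(t,rs)$, $r\in I$, give a path in $H$ from the unit to $J(\sigma)$. Hence $J(\sigma)\in\Lambda\cap H^0$.

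Suppose that $\Lambda$ is discrete. Then $\Lambda\cap H^0$ is a quotient of the fundamental group of the connected Lie group $H^0/(\Lambda\cap H^0)$, so it is finitely generated and abelian. Its image under $\Phi$ cannot contain $\Z[1/2]$, a contradiction. The groups at other points are conjugate to $\Lambda$. Finally, if $J$ were an equivalence, $\Lambda$ would be a countable closed subgroup of $H$, hence discrete.
\end{proof}

\appendix

\section{Proof of Theorem \ref{thm:smooth}}

All structure maps preserve smooth families. This includes vertical composition in $\tGG$, because the composite of edges $k:g_0\Rightarrow g_1$ and $k':g_1\Rightarrow g_2$ is represented by the product $k'g_1^{-1}k$. So we only need charts in which sources are projections. Charts that preserve smooth families in both directions are automatically compatible.

The components $\psi$ are unconstrained, so they contribute a vector space factor to $\GG_k$. By Lemma \ref{lem:edges}, they contribute two such factors to the space of $2$-morphisms, one for each endpoint. We may therefore assume that $\mathcal R=\emptyset$. Then $\F(N)$ is the group of smooth maps $N\to\F_0$, and $\GG_0=\F_0\times M$.

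\begin{lemma}\label{lem:chart}
Each unit $(0,x_0)\in\GG_0$ has an open neighbourhood $\mathcal U\cong Z\times W$, where $Z$ is a star-shaped open subset of a closed subspace $Z_0\subset\F_0$ and $W\subset A$ is open, such that:
\begin{enumerate}
\item[i)] the source map is the composite $Z\times W\to W\to M$;
\item[ii)] if $g\in\F(N)$ and $(g(z),x)\in\mathcal U$ for all $z$, then $g\cdot x$ is constant if and only if the $W$-coordinate of $(g(z),x)$ is independent of $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Letting the linear map $\lambda:A_x\to\F_0$ act on $x$ (over balls in $A_x$) gives a Lie algebroid morphism $\vartheta_x:T(A_x)\to A$, smooth in $x$. Let $\tau_x:A_x\to M$ be its base map.

We first show that $\vartheta_x$ is the identity at the origin. Given $a\in A_x$, let $p$ be the $A$-path obtained by evaluating $\varepsilon(a)$ along the integral curve of $\rho(\varepsilon(a))$ through $x$. Pull $p$ back along $(u,t)\mapsto ut$. The result is a family of paths in the variable $u$, from $x$ to $p$, whose velocity is extended by $t\varepsilon(a)$. By Lemma \ref{lem:transport}, $(t\lambda(a))\cdot x=p$, and $p(0)=a$ as required. Consequently the maps $\vartheta_x$ are fibrewise invertible over a neighbourhood $O\subset A$ of the zero section.

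For $(g,x)\in\GG_0$, let $p$ now be the $A$-path $(tg)\cdot x$. Consider the ordinary differential equation in $O\cap A_x$
\[
\vartheta_x(\dot c(t))=\varepsilon(p(t))\bigl(\tau_x(c(t))\bigr),\qquad c(0)=0 .
\]
The set of $(g,x)$ for which the solution exists on $I$ is open and contains the units. On it, $f(g,x)=c(1)\in A_x$ is smooth. Both $\tau_x\circ c$ and the base path of $p$ are integral curves of $\rho(\varepsilon(p(t)))$ starting at $x$. So they coincide, and $\vartheta_x(\dot c)=p$. In particular, $f(\lambda(a),x)=a$ for small $a\in A_x$, the solution being $c(t)=ta$.

If $g$ depends on $z\in N$, then $(tg)\cdot x$ and $\vartheta_x\circ dc$ are two $N$-families of $A$-paths with the same initial slice and the same velocity. They are therefore equal. At $t=1$ this gives
\[
g\cdot x=\vartheta_x\circ d\bigl(f(g,x)\bigr).
\]
Hence $g\cdot x$ is constant if and only if $f(g,x)$ is.

It remains to make $f$ a coordinate. Write $\F_0=Z_0\oplus\lambda(A_{x_0})$, with $Z_0=\{\alpha:\alpha_0(x_0)=0\}$. Trivialize $A$ near $x_0$ and put $F(\zeta,a,x)=f(\zeta+\lambda(a),x)$. Then $F=0$ and $\partial_aF=\id$ at $(0,0,x_0)$. Since $a$ and $x$ range over finite dimensional spaces, there is a product neighbourhood on which $\|\partial_aF-\id\|\leq1/2$. By the contraction principle, the equation $F(\zeta,a,x)=w$ has a unique small solution $a$ for all $(\zeta,w,x)$ in a smaller product neighbourhood. By the ordinary implicit function theorem, this solution is smooth along every smooth family. Thus $(\zeta,f)$ is the required chart.
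\end{proof}

\begin{lemma}\label{lem:retract}
There is a smooth retraction $R:\F(\Delta^k)\times M\to\GG_k$ that preserves the $M$-component and commutes with restriction to the faces containing the vertex $0$.
\end{lemma}

\begin{proof}
Given $(g,x)$, pull the morphism $g\cdot x$ back along the radial contraction $I\times\Delta^k\to\Delta^k$ centred at the vertex $0$. This gives a family of paths $\sigma$ from a constant morphism $y$ to $g\cdot x$. Put
\[
R(g,x)=(J(\sigma)^{-1}g,\,x).
\]
By Proposition \ref{prop:J}, the element $J(\sigma)^{-1}g$ takes $x$ to $y$. If $g\cdot x$ is constant, then $J(\sigma)=0$. The last assertion follows from naturality.
\end{proof}

\begin{lemma}\label{lem:Gk}
Each $\GG_k$ is a manifold, and its source map $\mathbf s$ is a submersion.
\end{lemma}

\begin{proof}
Since $\Delta^k$ is compact, the simplices with values in $\mathcal U$ form an open subset of $\GG_k$. For the same reason, $C^\infty(\Delta^k,Z)$ is open in the closed subspace $C^\infty(\Delta^k,Z_0)$ of $\F(\Delta^k)$. By Lemma \ref{lem:chart}, the first set is diffeomorphic to $C^\infty(\Delta^k,Z)\times W$. This proves the lemma near the units.

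Now let $(g,x_0)\in\GG_k$ be arbitrary. The map $b(x)=R(g,x)$ is a smooth section of $\mathbf s$ through $(g,x_0)$. Writing $\mathbf t$ for the target, the map $h\mapsto(\mathbf s(h),\,h\,b(\mathbf s(h))^{-1})$ is a diffeomorphism from $\GG_k$ onto
\[
\{(x,h')\in M\times\GG_k:\ \mathbf s(h')=\mathbf t(b(x))\}.
\]
It takes $(g,x_0)$ to a pair whose second entry is a unit. Near that unit $\mathbf s$ is a projection. Hence this fibre product is a manifold near that pair, and its map to $M$ is a projection there.
\end{proof}

\begin{lemma}
The $2$-morphisms of $\tGG$ form a manifold, and their vertical and horizontal source maps are submersions.
\end{lemma}

\begin{proof}
Let $\mathcal U^{(2)}$ be the set of classes of edges with values in $\mathcal U$. By Lemma \ref{lem:chart}, such an edge is a path in $Z$ together with a point of $W$. Since $Z$ is star-shaped, taking endpoints gives a bijection $\mathcal U^{(2)}\to Z\times Z\times W$. This map is smooth. So is its inverse, which joins two points of $Z$ radially through $0$.

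We show that $\mathcal U^{(2)}$ is open. Let $(k_r,x_r)$ be a smooth family of edges whose class at $r=0$ lies in $\mathcal U^{(2)}$. There is a $2$-simplex $(h,x_0)$ of $\GG$ whose edge $01$ is $k_0$ and whose other two edges have values in $\mathcal U$. Let $\pi:\Delta^2\to\Delta^1$ be an affine retraction onto the edge $01$, and put
\[
h_r=R\bigl(h+(k_r-k_0)\circ\pi,\ x_r\bigr).
\]
By Lemma \ref{lem:retract}, this is a smooth family of $2$-simplices of $\GG$ which equals $(h,x_0)$ at $r=0$ and whose edge $01$ is $k_r$. For small $r$, the other two edges still have values in $\mathcal U$. Hence the class of $k_r$ lies in $\mathcal U^{(2)}$.

We now have charts around the horizontal units, in which the vertical source is a projection $Z\times Z\times W\to Z\times W$. The sections $b$ of Lemma \ref{lem:Gk}, for $k=1$, descend to sections of the horizontal source through every $2$-morphism. Right translation by such a section covers right translation by its vertical source on $1$-morphisms. As in Lemma \ref{lem:Gk}, it therefore provides charts with the same properties at every point.
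\end{proof}

The target maps are submersions by inversion. All model spaces are finite products of Euclidean spaces and closed subspaces of the spaces $\F(\Delta^k)$. They are thus Fr\'echet when $M$ is compact and $\mathcal R$ is countable. This proves Theorem \ref{thm:smooth}.

\end{document}
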